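\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Fol{{\bar F}}
\def\Xol{{\bar X}}
\def\sD{{\sf D}}
\def\coh{{\sf coh}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cHom{{\mathcal H}{\it om}}
\def\Aut{\operatorname{Aut}}
\def\Cone{\operatorname{Cone}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\RHom{\operatorname{RHom}}
\def\rk{\operatorname{rk}}

\begin{document}

\title[Atoms determine the birational class]{The atoms of a geometrically rational surface determine its birational class}
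\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective geometrically rational surface over a perfect
field $F$. Elagin, Schneider, and Shinder cut $\sD^b(\coh X)$ into canonical
pieces, called atoms, and conjectured that the non-trivial atoms determine $X$ up
to birational equivalence. We prove this conjecture in every characteristic. The
main steps work over an arbitrary field: a del Pezzo surface of degree at most
four is determined up to isomorphism by the category $\cO_X^\perp$, and a
relatively minimal conic bundle $\pi$ of degree at most four is determined up to
birational equivalence by the category $\ker R\pi_*$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$, of any characteristic, and an algebraic closure $\Fol$.

A {\sf surface} is a smooth projective geometrically connected surface over $F$.
Its {\sf degree} is the self-intersection number of its canonical class $K=K_X$.
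We abbreviate
$$
\Xol = X_{\Fol}, \qquad \sD^b(X)=\sD^b(\coh X).
$$
An equivalence of triangulated categories, denoted by $\equiv$, is exact and
$F$-linear. It is never required to be of Fourier--Mukai type.

Blunk \cite{Bl} classified the del Pezzo surfaces of degree six by means of two
separable algebras, and Blunk, Sierra, and Smith \cite{BSS} showed that these
algebras are building blocks of the derived category. This suggests that every
geometrically rational surface might be classified by the pieces of its derived
category. Birational invariants were extracted from such pieces by Auel and
Bernardara \cite{AB} for del Pezzo surfaces, and by Bernardara and Durighetto
\cite{BD} for conic bundles. When $F$ is perfect, Elagin, Schneider, and Shinder
\cite{ESS} attach to every surface a semiorthogonal decomposition that is
canonical up to mutation, and call its components {\sf atoms}. Blowing up a point
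adds an atom $\sD^b(L)$, where $L$ is a finite extension of $F$. Atoms of this
form are called {\sf trivial}, and the others are birational invariants.

It is conjectured in \cite[Conj.~5.29]{ESS} that these invariants are complete for
geometrically rational surfaces. We prove this (Theorem~\ref{thm.main}): if $X$
and $Y$ are geometrically rational surfaces over a perfect field, then
\begin{equation}
\label{main.res}
X \hbox{ is birational to } Y \quad \Longleftrightarrow \quad
X \hbox{ and } Y \hbox{ have the same non-trivial atoms.}
\end{equation}
The same holds for all surfaces of negative Kodaira dimension apart from those
birational to a smooth conic bundle over a curve of genus one, where it can fail
(Corollary~\ref{cor.ruled}).

Two cases of (\ref{main.res}) were known. For surfaces having a minimal model of
degree at least five it is proved in \cite{ESS}, with the help of Blunk's
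classification, and we use that result. For two quartic del Pezzo surfaces of
Picard rank one it follows from Elagin's theorem \cite{El} that $\cO_X^\perp$
determines $X$; that theorem assumes that $F$ is perfect of characteristic $\ne 2$
and that the equivalence is of Fourier--Mukai type. The corresponding Torelli
theorem for complex cubic surfaces is due to Lin and Zhang \cite{LZ}, and
\cite{El} defers degrees one and two to later work. Here we treat all del Pezzo
surfaces and all conic bundles of degree at most four, and for this part of the
argument $F$ is arbitrary (Theorems~\ref{thm.torelli} and~\ref{thm.low}).

In these degrees the main atom contains no object $E$ with $\chi(E,E)>0$. So it has
no tilting object, and there is no algebra to play the role it plays in
\cite{BSS}. We work instead with the Euler form over a splitting field. It allows
us to correct a given equivalence, by functors defined over $F$, until it
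preserves ranks, and the surface can then be read off. Conic bundles of degree four
are the delicate case. An equivalence between their atoms need not respect the
fibrations, and a Euclidean algorithm that moves back and forth between two conic
bundle structures is needed to correct it.

\section{Basic facts about the categories $\cA_X$ and $\cA_\pi$}

By a {\sf conic bundle} we mean a morphism $\pi:X \to C$ from a surface of Picard
rank two onto a smooth projective curve such that every geometric fibre is either
a smooth rational curve or two $(-1)$-curves meeting transversally in one point.
Relative minimality is thus part of the definition. The sheaf $\omega_X^{-1}$ is
$\pi$-very ample and $R\pi_*\cO_X=\cO_C$. We write $f$ for the class of a geometric
fibre. Then $f^2=0$, $K \cdot f=-2$, and every divisor on $X$ is numerically a
rational combination of $K$ and $f$. If $C$ has genus $g$ and there are $n$
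singular geometric fibres, then
$$
K^2=8(1-g)-n, \qquad \chi(\cO_X)=1-g.
$$

For a geometrically rational surface $X$, and for a conic bundle $\pi:X \to C$,
define
$$
\cA_X:=\cO_X^\perp=\{E \in \sD^b(X) \; | \; R\Gamma(E)=0\}, \qquad
\cA_\pi:=\{E \in \sD^b(X) \; | \; R\pi_*E=0\}.
$$

A {\sf Mori fibre surface} is a del Pezzo surface $X$ of Picard rank one or a conic
bundle $\pi$. Its {\sf main component} is $\cA_X$ in the first case and $\cA_\pi$
in the second. Over a perfect field, every surface of negative Kodaira dimension is
obtained from a Mori fibre surface by blowing up closed points.

An atom is {\sf small} if it is the derived category of a finite dimensional
division algebra over $F$. The following is all we need from \cite{ESS}; see
\cite[\S 1]{ESS} and \cite[\S 1]{El} for summaries. In (A1)--(A3), $F$ is perfect.
\begin{enumerate}
\item[(A1)] The atoms of the blowup of a closed point of $X$ are those of $X$
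together with one trivial atom. Hence birational surfaces have the same
non-trivial atoms.
\item[(A2)] All atoms of a geometrically rational Mori fibre surface of degree
$\ge 5$ are small. In degree $\le 4$, the main component is an atom and the other
atoms are small. The atoms of a conic bundle $\pi:X \to C$ with $g \ge 1$ are
$\cA_\pi$ and $\sD^b(C)$.
\item[(A3)] Two surfaces, each birational to a geometrically rational Mori fibre
surface of degree $\ge 5$, are birational if they have the same non-trivial atoms.
\end{enumerate}

Let $\cA$ be one of the categories $\cA_X$, $\cA_\pi$. If $L/F$ is a finite Galois
extension, $\cA_L$ denotes the corresponding subcategory of $\sD^b(X_L)$. An object
$E$ belongs to $\cA$ if and only if $E_L$ belongs to $\cA_L$. The next lemma is a
form of the scalar extension studied in \cite{Bal,So}.

\begin{lemma}
\label{lem.base}
Let $\cA$ and $\cA'$ be categories of this kind. Every equivalence
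$\Phi:\cA \to \cA'$ induces an $L$-linear equivalence $\Phi_L:\cA_L \to \cA'_L$ such
that $\Phi_L(E_L) \cong \Phi(E)_L$ and $\Phi_L\sigma^* \cong \sigma^*\Phi_L$ for all
$\sigma \in \Gal(L/F)$.
\end{lemma}
\begin{pf}
Let $p:X_L \to X$ be the projection, so $p^*p_* \cong \bigoplus_\sigma \sigma^*$.
Consider the category of pairs $(E,\iota)$, where $E \in \cA$ and
$\iota:L \to \End E$ is an $F$-algebra homomorphism. The functor $p_*$ from $\cA_L$
to this category is fully faithful, because the $L$-linear maps in
$$
\Hom(p_*M,p_*M')=\bigoplus_\sigma \Hom(\sigma^*M,M')
$$
form the summand indexed by $\sigma=1$. It is essentially surjective too. Indeed,
given $(E,\iota)$, the algebra $L \otimes_F L$ acts on $p^*E$, and the idempotent
corresponding to the multiplication map splits off an object $M$ with
$p_*M \cong (E,\iota)$.

Since $\Phi$ is $F$-linear it acts on pairs, and this defines $\Phi_L$. A triangle
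in $\cA_L$ is a direct summand of its image under $p^*p_*$, so it is distinguished
if and only if its image under $p_*$ is. Hence $\Phi_L$ is exact. In terms of pairs,
base change is $E \mapsto L \otimes_F E$ and $\sigma^*$ twists $\iota$. Both
operations commute with $\Phi$.
\end{pf}

For an object $E$ we write
$$
r=\rk E, \qquad D=c_1(E), \qquad \delta=-K \cdot D,
$$
and we use primes for the invariants of a second object $E'$.

\begin{lemma}
\label{lem.euler}
If $E,E' \in \sD^b(X)$ and $\chi(E)=\chi(E')=0$, then
\begin{equation}
\label{euler}
\chi(E,E')=-\chi(\cO_X)\,rr'-r'\delta-D \cdot D'.
\end{equation}
If $E \in \cA_\pi$, then $r=-D \cdot f$ and
\begin{equation}
\label{euler.conic}
\chi(E,E)=-\tfrac{1}{4}(n+4g-4)\,r^2.
\end{equation}
\end{lemma}
\begin{pf}
By Riemann--Roch,
$$
\chi(E,E')=\chi(\cO_X)rr'+\tfrac12(r\delta'-r'\delta)
+r\,{\rm ch}_2(E')+r'{\rm ch}_2(E)-D \cdot D'.
$$
The condition $\chi(E)=0$ says that ${\rm ch}_2(E)=-\chi(\cO_X)r-\frac12\delta$, and
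similarly for $E'$. Substituting gives (\ref{euler}).

If $E \in \cA_\pi$, then $\chi(E)=0$ and the restriction of $E$ to a fibre has
Euler characteristic zero, so $r=-D \cdot f$. Write $D$ numerically as $aK+bf$.
Then $r=2a$, $\delta=2b-aK^2$, and $D^2=a^2K^2-4ab$. Therefore
$\chi(E,E)=(K^2-4\chi(\cO_X))a^2$, which is (\ref{euler.conic}).
\end{pf}

By (\ref{euler}), $\chi(E,E')-\chi(E',E)=r\delta'-r'\delta$. It follows that the
Euler form of a main component is not symmetric, so a main component is never a
small atom.

Now suppose $X$ is geometrically rational, of degree $d$. A {\sf splitting field}
for $X$ is a finite Galois extension $L/F$ such that $X(L) \ne \emptyset$ and
$\Pic X_L=\Pic \Xol$. One exists because $X$ is smooth and its Picard scheme is
\'etale with finitely generated group of geometric points. Whenever two surfaces
are in play, $L$ will be a splitting field for both. The map $(\rk,c_1,\chi)$
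identifies the numerical Grothendieck group of $X_L$ with
$\ZZ \oplus \Pic \Xol \oplus \ZZ$. So the numerical Grothendieck group of
$(\cA_X)_L$ is
$$
N_X=\{(r,D) \in \ZZ \oplus \Pic \Xol\},
$$
which has rank $11-d$ and carries the form (\ref{euler}) with $\chi(\cO_X)=1$.

If $\pi:X \to C$ is a conic bundle, then $C_L \cong \PP^1_L$, and $(\cA_\pi)_L$ is
the right orthogonal to $\cO(-f)$ in $(\cA_X)_L$. Its numerical Grothendieck group
is
$$
N_\pi=\{(r,D) \in N_X \; | \; r=-D \cdot f\},
$$
which has rank $10-d$. We name the elements of $N_\pi$ by their second coordinate
$D$. Note that
\begin{equation}
\label{rank.f}
\chi(E,f)=\rk E \qquad \hbox{for all } E \in N_\pi.
\end{equation}
By Lemma~\ref{lem.base}, an equivalence between two of our categories induces a
Galois-equivariant isometry between the corresponding lattices.

We will often use the functors
$$
L_\cO(E):=\Cone\big(R\Gamma(E) \otimes \cO_X \to E\big), \qquad
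R(E):=L_\cO(E \otimes \omega_X^{-1}).
$$
By Serre duality, $-\otimes\omega_X^{-1}$ sends $\cO_X^\perp$ onto
${}^\perp\cO_X$, and the mutation $L_\cO$ is an equivalence from ${}^\perp\cO_X$
back to $\cO_X^\perp$. So $R$ is an autoequivalence of $\cA_X$; up to a shift it is
the inverse Serre functor. It commutes with base change. Since
$\chi(E \otimes \omega_X^{-1})=\delta+dr$ for $E \in \cA_X$, it acts on $N_X$ by
\begin{equation}
\label{R.action}
R(r,D)=(r-\delta-dr,\; D-rK).
\end{equation}

\section{Reconstruction lemmas}

We first recover a del Pezzo surface from $\cA_X$, and then recover a conic bundle
from $\cA_\pi$ together with its rank function.

The first two lemmas are well known in characteristic zero. The idea of studying
exceptional objects on an anticanonical curve comes from \cite{KO}. We include
proofs because $F$ is arbitrary.

\begin{lemma}
\label{lem.curve}
If $X$ is a del Pezzo surface, then $|-K_\Xol|$ has a smooth connected member.
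\end{lemma}
\begin{pf}
Blowing up general points of $\Xol$ produces a del Pezzo surface of degree one. A
smooth anticanonical curve on it meets each exceptional curve once, so maps
isomorphically to an anticanonical curve on $\Xol$. We may therefore assume that
$K^2=1$.

Blow up the base point of $|-K|$. We get a fibration in curves of arithmetic genus
one on a surface of Picard rank ten. It has a section, and all its fibres are
integral because $-K$ is ample of degree one. The group of degree zero line bundles
on the generic fibre therefore has rank eight. If the generic fibre were not smooth,
the characteristic would be positive and the geometric generic fibre would be
cuspidal \cite{BM}. That group would then embed in the additive group of a field of
positive characteristic, so would be torsion.
\end{pf}

\begin{lemma}
\label{lem.line}
An exceptional object of rank $\pm 1$ on a del Pezzo surface is a shift of a line
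bundle.
\end{lemma}
\begin{pf}
Let $E$ be such an object. We may assume that $F=\Fol$. Let $Z$ be a smooth
anticanonical curve. There is a triangle
$$
\RHom(E,E \otimes \omega_X) \to \RHom(E,E) \to \RHom_Z(E|_Z,E|_Z),
$$
whose first two terms are $F[-2]$ and $F$. Thus $\End(E|_Z)=F$. An indecomposable
complex of rank $\pm 1$ on a smooth curve is a shifted line bundle. Hence $E$ is a
shifted line bundle in a neighbourhood of $Z$.

Since the rank is invertible in $F$, the trace gives a splitting
$R\cHom(E,E)=\cO_X \oplus \cN$. The support of $\cN$ misses the ample curve $Z$, so
it is finite. But $R\Gamma(\cN)=0$ because $E$ is exceptional. So $\cN=0$. Every
derived fibre of $E$ therefore has total dimension one, which proves the lemma.
\end{pf}

\begin{thm}
\label{thm.torelli}
Let $X$ and $Y$ be del Pezzo surfaces of degree at most four over an arbitrary
field. If $\cA_X \equiv \cA_Y$, then $X \cong Y$.
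\end{thm}
\begin{pf}
Let $\Phi:\cA_X \to \cA_Y$ be an equivalence and $\varphi:N_X \to N_Y$ the induced
isometry. Comparing ranks shows that $X$ and $Y$ have the same degree $d$.

{\it Step 1: correcting $\Phi$.} The skew-symmetrization of the Euler form is
$r\delta'-r'\delta$. Its radical is
$$
\Lambda=\{(0,D) \; | \; K \cdot D=0\},
$$
and $(r,\delta)$ identifies the quotient by $\Lambda$ with $\ZZ^2$; the map is onto
because a $(-1)$-curve has $\delta=1$. So $\varphi$ induces an element
$\gamma \in {\rm SL}_2(\ZZ)$.

On $\Lambda$ the Euler form is $-D \cdot D'$, which is positive definite by the
Hodge index theorem. The orthogonal complement of $\Lambda_\QQ$ consists of the
pairs $(r,-\frac{\delta}{d}K)$, and on it
\begin{equation}
\label{Q}
\chi(E,E)=-\tfrac1d\,Q(r,\delta), \qquad Q(r,\delta):=dr^2+dr\delta+\delta^2.
\end{equation}
Hence $\gamma$ lies in the stabilizer $G$ of $Q$ in ${\rm SL}_2(\ZZ)$.

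The shift $[1]$ acts on $\ZZ^2$ as $-1$. By (\ref{R.action}), $R$ acts as
$$
\rho:(r,\delta) \mapsto \big((1-d)r-\delta,\; dr+\delta\big),
$$
which has trace $2-d$. We claim that $-1$ and $\rho$ generate $G$. For $d=1,2,3$ the
form $Q$ is positive definite of discriminant $-3,-4,-3$, so $G$ is cyclic of order
$6,4,6$. In these cases $\rho$ has order $6,4,3$, and the claim holds. For $d=4$ we
have $Q=(2r+\delta)^2$, so up to sign the elements of $G$ are the maps
$$
(r,\delta) \mapsto (r,\delta)+m(2r+\delta)(1,-2), \qquad m \in \ZZ.
$$
The map with $m=1$ is $-\rho$, so the claim holds again.

After composing $\Phi$ with a shift and a power of $R$, both of which are defined
over $F$, we may assume that $\gamma=1$. Thus $\varphi$ preserves $r$ and $\delta$.
On classes of rank zero it is given by a Galois-equivariant isometry
$\psi:\Pic X_L \to \Pic Y_L$ with $\psi(K_X)=K_Y$. Write $\varphi(1,0)=(1,D_0)$.
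Since $\chi((1,0),(0,D))=0$ for all $D$, we get $D_0 \cdot \psi(D)=0$ for all $D$.
So $D_0=0$, and
$$
\varphi(r,D)=(r,\psi(D)).
$$

{\it Step 2: an isomorphism over $L$.} Present $X_L$ as the blowup of $\PP^2_L$ at
rational points $p_1,\ldots,p_{9-d}$, with exceptional curves $E_i$, and let $H$ be
the pullback of a line. The classes $E_i'=\psi(E_i)$ satisfy
$(E_i')^2=K_Y \cdot E_i'=-1$ and are pairwise orthogonal. As $Y$ is a del Pezzo
surface, they are the classes of disjoint $(-1)$-curves. Contracting these curves
presents $Y_L$ as the blowup of $\PP^2_L$ at points $p_i'$, and the pullback of a
line is $\frac13(-K_Y+\sum E_i')=\psi(H)=:H'$.

The line bundles $\cO(-2H)$, $\cO(-2H+E_i)$, and $\cO(-H)$ have no cohomology, so
they are exceptional objects of $(\cA_X)_L$. By Step 1 and Lemma~\ref{lem.line},
$\Phi_L$ sends them to shifts of $\cO(-2H')$, $\cO(-2H'+E_i')$, and $\cO(-H')$. On
either surface, $\RHom$ from the first of these bundles to each of the others is
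non-zero and concentrated in degree zero. So all the shifts are equal, and $\Phi_L$
gives a linear isomorphism
$$
H^0(\cO(H))=\Hom(\cO(-2H),\cO(-H)) \longrightarrow
\Hom(\cO(-2H'),\cO(-H'))=H^0(\cO(H')).
$$
The maps that factor through $\cO(-2H+E_i)$ are exactly the linear forms vanishing
at $p_i$, and the same is true on $Y_L$. We therefore obtain a projective
transformation that sends each $p_i$ to $p_i'$. It lifts to an isomorphism
$h:X_L \to Y_L$ that induces $\psi$ on Picard groups.

{\it Step 3: descent.} An automorphism of $X_L$ acting trivially on $\Pic X_L$ comes
from a projective transformation fixing all the $p_i$. There are at least five of
these points and no three are collinear, so it is the identity. Thus $h$ is the only
isomorphism inducing $\psi$. Since $\psi$ is Galois-equivariant, $h$ equals all its
Galois conjugates, so it is defined over $F$.
\end{pf}

For the rest of this section $\pi:X \to C$ is a conic bundle over a curve of any
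genus, and
$$
\cC:=\cA_\pi \cap \coh X.
$$
The category $\cC$ behaves like the category of coherent sheaves on a
non-commutative curve. The arguments below follow the pattern of those for weighted
curves in \cite{LM,Kus}, and part (1) of the next lemma is an observation of
Bridgeland \cite{Br}.

\begin{lemma}
\label{lem.heart}
\quad
\begin{enumerate}
\item A complex belongs to $\cA_\pi$ if and only if its cohomology sheaves do. So
$\cC$ is the heart of a bounded t-structure on $\cA_\pi$.
\item Every indecomposable object of $\cA_\pi$ is a shift of an object of $\cC$ that
is either torsion-free or supported on finitely many fibres. Both kinds occur.
\item Let $V,T \in \cC$ be non-zero, with $V$ torsion-free and $T$ torsion. Then
$\Hom(V,T[i]) \ne 0$ if and only if $i=0$.
\end{enumerate}
\end{lemma}
\begin{pf}
The fibres have dimension one, so the spectral sequence
$R^p\pi_*H^q(E) \Rightarrow R^{p+q}\pi_*E$ degenerates. This proves (1).

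Let $G \in \cC$. Since $R^1\pi_*G=0$, the sheaf $G \otimes \omega_X^{-1}$ is
$0$-regular over $C$ with respect to $\omega_X^{-1}$. It therefore has no higher
direct images, and there is an exact sequence
$$
0 \to G^\dagger \to \pi^*\pi_*(G \otimes \omega_X^{-1}) \to
G \otimes \omega_X^{-1} \to 0
$$
in which $G^\dagger \in \cC$. There are no maps from $\pi^*\sD^b(C)$ to $\cA_\pi$, so
for $G' \in \cC$ Serre duality gives
\begin{equation}
\label{duality}
\Hom(G',G[i])^* \cong \Hom(G \otimes \omega_X^{-1},G'[2-i])
\cong \Hom(G^\dagger,G'[1-i]).
\end{equation}
This vanishes for $i \ge 2$. Hence every object of $\cA_\pi$ is the direct sum of its
shifted cohomology sheaves. If $G$ is supported on fibres, so is $G^\dagger$. In that
case (\ref{duality}) also shows that $\Ext^1(G',G)=0$ for all torsion-free
$G' \in \cC$.

Let $T$ be the torsion subsheaf of $G \in \cC$. Since $\pi_*T=0$, no non-zero
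subsheaf of $T$ has support finite over $C$. So $T$ is zero or is pure of dimension
one and supported on fibres. The sheaf $\pi_*(G/T) \cong R^1\pi_*T$ is both
torsion-free and torsion, hence zero. Thus $T$ and $G/T$ belong to $\cC$, and
$G \cong T \oplus G/T$ by the previous paragraph.

The generator of $H^1(X,\omega_{X/C})=H^0(C,R^1\pi_*\omega_{X/C})$ defines an
extension
$$
0 \to \omega_{X/C} \to \cE \to \cO_X \to 0
$$
with $R\pi_*\cE=0$. The bundle $\cE$ and its restriction to a closed fibre are
non-zero objects of $\cC$ of the two kinds. This proves (2).

In (3) we already know that $\Hom(V,T[i])=0$ for $i \ne 0$. The class $c_1(T)$ is
effective, non-zero, and vertical. Since $X$ has Picard rank two, it is numerically
$mf$ with $m>0$. By Lemma~\ref{lem.euler},
$\chi(V,T)=-m\,c_1(V) \cdot f=m \rk V>0$.
\end{pf}

\begin{prop}
\label{prop.rank}
Let $\pi:X \to C$ and $\varpi:Y \to B$ be conic bundles, and let
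$\Phi:\cA_\pi \to \cA_\varpi$ be an equivalence. Suppose that $\rk \Phi(E)=0$ if and
only if $\rk E=0$. Then there is a birational map $X \dashrightarrow Y$ lying over an
isomorphism $C \to B$.
\end{prop}
\begin{pf}
Write $\cC'=\cA_\varpi \cap \coh Y$. Let $V$ and $T$ be indecomposable objects of
$\cC$ that are torsion-free and torsion respectively. By Lemma~\ref{lem.heart}(2) and
the hypothesis, $\Phi(V)=V'[a]$ and $\Phi(T)=T'[b]$, with $V' \in \cC'$ torsion-free
and $T' \in \cC'$ torsion. Lemma~\ref{lem.heart}(3), applied on both surfaces, gives
$a=b$. As $V$ and $T$ vary independently, this integer does not depend on them. After
a shift, $\Phi$ therefore restricts to an equivalence $\cC \to \cC'$ that identifies
the subcategories $\cC_0$ and $\cC_0'$ of torsion objects. It induces an $F$-linear
equivalence of Serre quotients $\cC/\cC_0 \to \cC'/\cC'_0$.

Let $V \in \cC$ be torsion-free and non-zero, and let $\eta$ be the generic point of
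$C$. The subobjects $V(-\pi^*\Delta)$, with $\Delta$ an effective divisor on $C$, are
cofinal among the subobjects of $V$ with torsion quotient. Hence
$$
\End_{\cC/\cC_0}(V)=\varinjlim_\Delta \Hom(V(-\pi^*\Delta),V)=\End_{X_\eta}(V_\eta).
$$
The bundle $V_\eta$ on the conic $X_\eta$ has no cohomology, so geometrically it is a
sum of copies of $\cO(-1)$. Its endomorphism ring is therefore a central simple
$F(C)$-algebra whose Brauer class is that of the conic \cite[\S 8.4]{Qu}.

Apply this to $V$ and to $\Phi(V)$. We get an isomorphism of $F$-algebras between two
central simple algebras. On centres it is an $F$-isomorphism $F(C) \cong F(B)$, and
this isomorphism identifies the Brauer classes of the generic fibres of $\pi$ and
$\varpi$. A conic is determined by its Brauer class, so the generic fibres are
isomorphic.
\end{pf}

\begin{cor}
\label{cor.wild}
Let $\pi:X \to C$ be a conic bundle with $n+4g \ne 4$, and let $\varpi:Y \to B$ be any
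conic bundle. If $\cA_\pi \equiv \cA_\varpi$, then there is a birational map
$X \dashrightarrow Y$ lying over an isomorphism $C \to B$.
\end{cor}
\begin{pf}
By (\ref{euler.conic}), the function $\chi(E,E)$ is not identically zero on $\cA_\pi$.
So it is not identically zero on $\cA_\varpi$, and $n+4g \ne 4$ for $\varpi$ as well.
In both categories the objects of rank zero are therefore those with $\chi(E,E)=0$,
and Proposition~\ref{prop.rank} applies.
\end{pf}

\section{Conic bundles of degree three and four}

In this section $\pi:X \to C$ is a conic bundle with $g=0$ and degree $d$. We put
$$
M:=-K-f, \qquad w:=K+2f.
$$
Thus $w \in N_\pi$ is the class of the bundle $\cE$ in the proof of
Lemma~\ref{lem.heart}.

If $d<8$ there is a singular fibre, and each of its components has intersection
number $-1$ with $K$ and $0$ with $f$. Moreover $\Xol \to C_{\Fol}$ has a section.
Therefore
\begin{equation}
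\label{saturated}
(\QQ K+\QQ f) \cap \Pic \Xol=\ZZ K+\ZZ f.
\end{equation}
This is the group of classes fixed by $\Aut(\Fol/F)$.

\begin{lemma}
\label{lem.radical}
Suppose $d \le 4$. The radical of the form $\chi(E,E')+\chi(E',E)$ on $N_\pi$ is
$\ZZ f$ if $d<4$, and is $\ZZ f \oplus \ZZ w$ if $d=4$.
\end{lemma}
\begin{pf}
By (\ref{euler}) and the equation $r'=-D' \cdot f$,
$$
\chi(E,E')+\chi(E',E)=\big((2r+\delta)f+rK-2D\big) \cdot D'.
$$
So $D$ is in the radical if and only if $2D=(2r+\delta)f+rK$. Such a $D$ lies in
$\ZZ K+\ZZ f$ by (\ref{saturated}). The equation holds for $D=f$. For $D=K$ it reads
$2K=(4-d)f+2K$.
\end{pf}

The geometry in the next lemma goes back to Iskovskikh \cite{Isk}.

\begin{lemma}
\label{lem.M}
If $d=3$, then $X$ is a del Pezzo surface and $M$ is the class of a $(-1)$-curve
defined over $F$. If $d=4$, then one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is a del Pezzo surface and $M$ is the fibre class of a second conic
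bundle $X \to C'$ defined over $F$.
\item[(b)] $M=f+S+S'$, where $S$ and $S'$ are disjoint conjugate sections on $\Xol$,
each of self-intersection $-2$.
\end{enumerate}
\end{lemma}
\begin{pf}
We work on $\Xol$. We have $M^2=d-4$ and $\chi(\cO(M))=d-2$. Also $h^2(M)=0$ because
$(K-M) \cdot f<0$. So $M$ is effective. Both $M$ and $-K$ are positive on vertical
curves.

Suppose $M$ is nef. Then $d=4$. The class $-K=M+f$ is positive on every curve, so it
is ample. On a del Pezzo surface a nef class with $M^2=0$ and $K \cdot M=-2$ defines a
fibration in conics. Since $M$ is Galois-invariant, this fibration descends to a
morphism onto a curve of genus zero over $F$. This is case (a).

Suppose $M \cdot Z<0$ for an integral curve $Z$, necessarily horizontal. Let $\Gamma$
be the sum of the distinct conjugates of $Z$. It is contained in every member of
$|M|$, so $0<\Gamma \cdot f \le 2$. By (\ref{saturated}), $\Gamma \cdot f$ is even.
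Hence $\Gamma$ is either integral or the sum of two conjugate sections, and its class
is $-K-bf$ for some $b \in \ZZ$. We compute
$$
M \cdot \Gamma=d-2b-2<0, \qquad \Gamma^2=d-4b, \qquad p_a(\Gamma)=1-b.
$$

If $d=4$, then $b \ge 2$, so $p_a(\Gamma)<0$. This forces $\Gamma$ to consist of two
disjoint sections, with $b=2$ and $\Gamma^2=-4$. This is case (b).

If $d=3$, then $\Gamma^2$ is odd, so $\Gamma$ is not a sum of two conjugate curves.
Hence it is integral and $b=1$. So $\Gamma$ is a $(-1)$-curve of class $M$. It is the
only effective divisor in a Galois-invariant class that is defined over a splitting
field, so it is defined over $F$. Finally, $-K=\Gamma+f$ is positive on every curve,
so it is ample.
\end{pf}

\begin{prop}
\label{prop.three}
If $d=3$, then $X$ is the blowup of a quartic del Pezzo surface $X'$ at a rational
point, and $\cA_\pi \equiv \cA_{X'}$.
\end{prop}
\begin{pf}
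Let $\Gamma$ be the $(-1)$-curve in Lemma~\ref{lem.M} and $u:X \to X'$ its
contraction. The line bundle $\cO(f)=\omega_X^{-1}(-\Gamma)$ is defined over $F$, and
$\cA_\pi$ is the right orthogonal to $\cO(-f)$ in $\cA_X$. We have
$$
R(\cO(-f))=L_\cO(\cO(\Gamma))=\cO_\Gamma(-1).
$$
So $R(\cA_\pi)$ is the right orthogonal to the exceptional object $\cO_\Gamma(-1)$ in
$\cA_X$. By mutation this is equivalent to the left orthogonal, which is
$u^*\cA_{X'}$ by the blowup formula \cite{Or}.
\end{pf}

Suppose now that $d=4$. In case (a) of Lemma~\ref{lem.M} let $\pi'$ be the second
conic bundle, and in case (b) let $\pi'=\pi$. In both cases $(\pi')'=\pi$. Write $f'$
for the fibre class of $\pi'$, and $w'=K+2f'$.

\begin{prop}
\label{prop.theta}
If $d=4$, there is an equivalence $\Theta_\pi:\cA_\pi \to \cA_{\pi'}$ whose action on
numerical Grothendieck groups satisfies
$$
w \mapsto w', \qquad f \mapsto f'-w'.
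$$
\end{prop}
\begin{pf}
We first construct an autoequivalence $T$ of $\sD^b(X)$ such that, over $L$,
\begin{equation}
\label{T}
T(\cO) \cong \cO, \qquad T(\cO(f')) \cong \cO(M),
\end{equation}
and such that $T$ acts on $N_X$ by $(r,D) \mapsto (r,sD)$, where $s$ is a linear map
with $sK=K$ and $sf'=M$. In case (a) we take $T$ to be the identity.

In case (b) the curves $S$ and $S'$ are defined over $L$, and are isomorphic to
$\PP^1_L$. The sheaves $\cO_S(-1)$ and $\cO_{S'}(-1)$ are spherical and have disjoint
supports. Let $T_L$ be the composition of the two spherical twists \cite{ST}. Its
kernel is the cone of the evaluation map
\begin{equation}
\label{kernel}
\big(\cO_S(-1)^\vee \boxtimes \cO_S(-1)\big) \oplus
\big(\cO_{S'}(-1)^\vee \boxtimes \cO_{S'}(-1)\big) \longrightarrow \cO_\Delta,
\end{equation}
where $\vee$ is the derived dual and $\Delta$ is the diagonal.

This kernel is defined over $F$. To see this, let $\cS$ be the direct image of
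$\cO_S(-1)$ on $X$. Then $\cS_L$ is a sum of equally many copies of $\cO_S(-1)$ and
$\cO_{S'}(-1)$, so $A=\End \cS$ is a separable $F$-algebra. A separability idempotent
of $A$ cuts out a direct summand $\cS^\vee \boxtimes_A \cS$ of
$\cS^\vee \boxtimes \cS$, and the evaluation map from this summand to $\cO_\Delta$
becomes (\ref{kernel}) over $L$. Let $T$ be the Fourier--Mukai functor defined by its
cone. It is an equivalence, because the unit and counit of adjunction become
isomorphisms over $L$.

For a line bundle $\cO(D)$,
$$
\RHom(\cO_S(-1),\cO(D))=R\Gamma\big(\PP^1,\cO(D \cdot S-1)\big)[-1].
$$
If $D \cdot S=0$ this is zero, and the twist fixes $\cO(D)$. If $D \cdot S=1$ it is
one-dimensional, and the twist sends $\cO(D)$ to the non-split extension of
$\cO_S(-1)$ by $\cO(D)$, which is $\cO(D+S)$. The same holds for $S'$. Since $f'=f$
and $M=f+S+S'$, we obtain (\ref{T}). By (\ref{euler}), $T$ acts on $N_X$ through
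$$
sD=D+(D \cdot S)S+(D \cdot S')S',
$$
which fixes $K$ and sends $f$ to $M$. This completes the construction of $T$.

In both cases $T$ preserves $\cA_X$, since it fixes $\cO$. Over $L$ we have
$$
T^{-1}R(\cO(-f)) \cong T^{-1}L_\cO(\cO(M)) \cong L_\cO(\cO(f')) \cong \cO(-f')[1].
$$
Taking right orthogonals in $(\cA_X)_L$ shows that $T^{-1}R$ sends $(\cA_\pi)_L$ onto
$(\cA_{\pi'})_L$. Hence it sends $\cA_\pi$ onto $\cA_{\pi'}$. Define
$$
\Theta_\pi(E):=T^{-1}R(E \otimes \pi^*\omega_C).
$$
By (\ref{R.action}), it sends the class $D \in N_\pi$ of rank $r$ to
$s^{-1}(D-2rf-rK)$. The classes $w$ and $f$ have ranks $2$ and $0$. So
$$
w \mapsto s^{-1}(-K-2f)=s^{-1}(K+2M)=w', \qquad
f \mapsto s^{-1}(-K-M)=-K-f'=f'-w',
$$
as required.
\end{pf}

\begin{prop}
\label{prop.four}
Let $\pi:X \to C$ and $\varpi:Y \to B$ be conic bundles of degree four over curves of
genus zero. If $\cA_\varpi \equiv \cA_\pi$, then $X$ and $Y$ are birational.
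\end{prop}
\begin{pf}
Let $\Phi:\cA_\varpi \to \cA_\pi$ be an equivalence. By Lemma~\ref{lem.radical} it
maps $\ZZ f_\varpi \oplus \ZZ w_\varpi$ isomorphically onto $\ZZ f \oplus \ZZ w$. Write
$$
\Phi(f_\varpi)=\alpha f+\beta w.
$$
The integers $\alpha$ and $\beta$ are coprime.

We may assume that $\alpha$ is odd. For if $\alpha$ is even, then the coefficient of
$f$ in $\Phi(w_\varpi)$ is odd. We then replace $\varpi$ by $\varpi'$ and $\Phi$ by
$\Phi\Theta_\varpi^{-1}$. By Proposition~\ref{prop.theta}, the new equivalence sends
$f_{\varpi'}$ to $\Phi(f_\varpi+w_\varpi)$, in which the coefficient of $f$ is odd.

There are two ways to modify $\Phi$ without changing the surface $X$.
\begin{enumerate}
\item[(i)] Compose it with $\Theta_\pi$ or with $\Theta_{\pi'}^{-1}$, and replace $\pi$
by $\pi'$. By Proposition~\ref{prop.theta} this replaces $(\alpha,\beta)$ by
$(\alpha,\beta \mp \alpha)$.
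\item[(ii)] Compose it with $-\otimes\pi^*\omega_C^{\pm 1}$. The class
$\alpha f+\beta w$ has rank $2\beta$, so this replaces $(\alpha,\beta)$ by
$(\alpha \mp 4\beta,\beta)$.
\end{enumerate}
Both moves keep $\alpha$ odd. Suppose $|\alpha|>1$. Using (i) we can arrange that
$2|\beta|<|\alpha|$, the inequality being strict because $\alpha$ is odd. Then
$\beta \ne 0$ by coprimality. Using (ii) we can replace $\alpha$ by an integer of
absolute value at most $2|\beta|$. This decreases $|\alpha|$. After finitely many
rounds $\alpha=\pm 1$, and then (i) gives $\beta=0$.

Thus $\Phi(f_\varpi)=\pm f$. By (\ref{rank.f}), $\Phi$ now preserves rank up to sign,
so Proposition~\ref{prop.rank} applies.
\end{pf}

\section{The birational class of $X$}

We can now assemble the pieces and prove the main result.

\begin{thm}
\label{thm.low}
Let $F$ be an arbitrary field, and let $X$ and $Y$ be geometrically rational Mori
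fibre surfaces of degree at most four. If their main components are equivalent, then
$X$ and $Y$ are birational.
\end{thm}
\begin{pf}
If both are del Pezzo surfaces of Picard rank one, they are isomorphic by
Theorem~\ref{thm.torelli}.

Suppose both are conic bundles. They have the same degree because their lattices have
the same rank. If this degree is less than four, then $n>4$ and
Corollary~\ref{cor.wild} applies. If it equals four, Proposition~\ref{prop.four}
applies.

Finally, suppose $X$ is a del Pezzo surface of Picard rank one and $\varpi:Y \to B$ is
a conic bundle. By Lemma~\ref{lem.radical}, the symmetrized Euler form on $N_\varpi$ is
degenerate. If $K_X^2 \le 3$, the symmetrized form on $N_X$ is non-degenerate, since it
is positive definite on $\Lambda$ and, by (\ref{Q}), negative definite on the
orthogonal complement. So $K_X^2=4$. Then $N_\varpi \cong N_X$ has rank seven, so
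$K_Y^2=3$. By Proposition~\ref{prop.three}, $Y$ is birational to a quartic del Pezzo
surface $Y'$ with $\cA_{Y'} \equiv \cA_\varpi \equiv \cA_X$. By
Theorem~\ref{thm.torelli}, $Y' \cong X$.
\end{pf}

\begin{thm}
\label{thm.main}
Let $F$ be a perfect field. Two geometrically rational surfaces over $F$ are birational
if and only if they have the same non-trivial atoms. If one of them has an atom that is
not small, it is enough that the other have an equivalent atom.
\end{thm}
\begin{pf}
Birational surfaces have the same non-trivial atoms by (A1). For the remaining
assertions, (A1) allows us to assume that the two surfaces $X$ and $Y$ are Mori fibre
surfaces. A main component is never small. So, by (A2), such a surface has no non-small
atom if its degree is at least five, and has exactly one, namely its main component,
otherwise.

If $X$ and $Y$ have a non-small atom in common, then both have degree at most four and
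their main components are equivalent. They are birational by Theorem~\ref{thm.low}. If
they have the same non-trivial atoms and all of these are small, then both have degree
at least five, and they are birational by (A3).
\end{pf}

\begin{cor}
\label{cor.ruled}
Let $X$ and $Y$ be surfaces of negative Kodaira dimension over a perfect field. Suppose
$X$ is not birational to a conic bundle without singular fibres over a curve of genus
one. Then $X$ and $Y$ are birational if and only if they have the same non-trivial
atoms.
\end{cor}
\begin{pf}
By (A1) we need only prove the ``if'' part, and may assume that $X$ and $Y$ are Mori
fibre surfaces. For a curve $C$, the category $\sD^b(C)$ is equivalent to the main
component of the conic bundle $C \times \PP^1 \to C$. So, by (A2), a Mori fibre surface
has two non-small atoms if it is a conic bundle with $g \ge 1$, and at most one
otherwise. In view of Theorem~\ref{thm.main}, we may therefore assume that
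$\pi:X \to C$ and $\varpi:Y \to B$ are conic bundles over curves of positive genus. The
hypothesis on $X$ says that $n+4g \ne 4$.

If $\cA_\pi \equiv \cA_\varpi$, Corollary~\ref{cor.wild} finishes the proof. Otherwise
$\cA_\pi \equiv \sD^b(B)$ and $\sD^b(C) \equiv \cA_\varpi$. By
Corollary~\ref{cor.wild}, the first equivalence shows that $C \cong B$ and that $X$ is
birational to $B \times \PP^1$. By (\ref{euler.conic}) it also shows that the genus of
$B$ is not one. So Corollary~\ref{cor.wild} applies to the second equivalence too, and
$Y$ is birational to $C \times \PP^1 \cong B \times \PP^1$.
\end{pf}

The hypothesis on $X$ cannot be removed. There are perfect fields over which two
non-isomorphic curves $C$ and $C'$ of genus one have equivalent derived categories
\cite{AKW}. The surfaces $C \times \PP^1$ and $C' \times \PP^1$ then have the same
atoms, but they are not birational.

\end{document}
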